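\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\fG}{\mathfrak G}
\newcommand{\Rae}{\RR_{\mathrm{an,exp}}}
\newcommand{\Cexp}{\mathscr C^{\mathrm{exp}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
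\numberwithin{equation}{section}

\begin{document}

\title[Wave front holonomicity in o-minimal structures]{Wave front holonomicity of oscillatory integrals in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C64, 35A18; Secondary 42B20, 46F12, 32B20}
\keywords{O-minimal structures, wave front sets, WF-holonomic distributions, Fourier and Mellin transforms, stationary phase, Yomdin--Gromov parametrizations}

\begin{abstract}
We attach to each o-minimal expansion of the real field a class of tempered distributions, called tame. It is built from oscillatory integrals with definable phase and amplitude, and it is stable under partial Fourier transforms and the other usual operations. We prove that each Sobolev wave front set of a tame distribution lies in a finite union of conormal bundles of definable submanifolds. For the structure $\Rae$, where the class is also stable under Mellin transforms and locally contains the $\Cexp$-class distributions, we prove this for the full wave front set.
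\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that o-minimality alone forces the singularities of oscillatory integrals to lie on a Lagrangian set. Fix an o-minimal expansion $\cM$ of the real field. We define a class of tempered distributions on $\RR^n$, which we call tame, see Definition \ref{def:tame}, and we prove that they are holonomic in the sense of wave front sets, see Theorem \ref{thm:main}.

The basic examples are the measures
\begin{equation}\label{eq:basic}
f\longmapsto\int_{\RR^m}a(y)\,e^{\ii\varphi(y)}f(F(y))\,\dd y
\end{equation}
with $a,\varphi:\RR^m\to\RR$ and $F:\RR^m\to\RR^n$ definable in $\cM$. A general tame distribution is a limit, at polynomial speed, of a definable family of such integrals, in which smooth factors are also allowed. The phase is not subject to any condition of growth, continuity or nondegeneracy. Write $\WF(u)$ for the wave front set of $u$ and $\WF^s(u)$ for its $H^s$ wave front set.

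\begin{introtheorem}[Proof in Section \ref{sec:holon}]\label{thm:main}
Let $u$ be a tame distribution on $\RR^n$.
\begin{enumerate}
\item For each $s\in\RR$, the set $\WF^s(u)$ is contained in a finite union of conormal bundles of definable submanifolds of $\RR^n$.
\item If $\cM=\Rae$, then $\WF(u)$ is contained in a finite union of conormal bundles of definable analytic submanifolds. In particular, $u$ is WF-holonomic in the sense of Aizenbud and Drinfeld.
\end{enumerate}
\end{introtheorem}

In a general structure the submanifolds must depend on $s$, and already in $\Rae$ there need not be a holonomic system of differential equations for $u$, see Example \ref{ex:sharp}. The next result describes the scope of Theorem \ref{thm:main}. We call $u$ locally tame if $\chi u$ is tame for each test function $\chi$.

\begin{introtheorem}[Proof in Section \ref{sec:tame}]\label{thm:class}
\leavevmode
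\begin{enumerate}
\item Tame distributions are stable under linear combinations, tensor products, differential operators with polynomial coefficients and partial Fourier transforms. If $\exp$ is definable, they are stable under Mellin transforms inside the strip of absolute convergence.
\item Locally tame distributions are stable under proper push-forward along smooth definable maps. They are stable under pull-back along such maps, and under products, whenever H\"ormander's wave front conditions hold.
\item The measure \eqref{eq:basic} is tame if $\int|a|(1+|a|+|y|)^\delta\dd y<\infty$ for some $\delta>0$. For $\Rae$ it suffices that $a$ be integrable.
\item The $\Cexp$-class distributions of \cite{ACRS} are locally tame for $\Rae$.
\end{enumerate}
\end{introtheorem}

Here is a consequence which does not mention the class.

\begin{introcorollary}[Proof in Section \ref{sec:holon}]\label{cor:smooth}
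Let $a,\varphi:\RR^n\to\RR$ be definable, with $(1+|x|)^{-N}a\in L^p(\RR^n)$ for some $N$ and some $1<p\le\infty$. For each $k$, the Fourier transform of $ae^{\ii\varphi}$ is $C^k$ outside a closed definable set of dimension less than $n$. For $\Rae$ one may take $k=\infty$ and allow $p=1$.
\end{introcorollary}

Theorem \ref{thm:main} rests on the following o-minimal stationary phase principle.

\begin{introtheorem}[Proof in Section \ref{sec:phase}]\label{thm:phase}
Let $a_h,\varphi_h:(0,1)^m\to\RR$ and $F_h:(0,1)^m\to\RR^n$ be definable families indexed by $h\in(0,1)$, with $a_h$ and $F_h$ uniformly bounded. For each $k$ there is a compact definable isotropic set $\Lambda\subset T^*\RR^n$ such that
\[
\sup_{\xi\in K}\Big|\int_{(0,1)^m}a_h\,\chi(F_h)\,e^{\ii(\varphi_h-\xi\cdot F_h)/h}\,\dd y\Big|=O(h^k)\qquad(h\to0)
\]
for all $\chi\in C_c^\infty(\RR^n)$ and all compact $K\subset\{|\xi|\le1\}$ such that $\Supp\chi\times K$ does not meet $\Lambda$. For $\Rae$ one set $\Lambda$ works for all $k$.
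\end{introtheorem}

\subsection{Motivation and context}
Bernstein \cite{Ber} used holonomic D-modules to prove that Fourier transforms of algebraic measures are generically smooth. Aizenbud and Drinfeld \cite{AD} isolated the notion of WF-holonomicity and established it for such transforms, over all local fields of characteristic zero, by resolution of singularities. The Fourier transform does not preserve this notion in general, which led them to ask for classes on which it does. Over $p$-adic fields an answer is given by the $\Cexp$-class \cite{CHLR,AC}. Over $\RR$, Aizenbud, Cluckers, Raibaut and Servi \cite{ACRS} defined a $\Cexp$-class of distributions from the subanalytic integration theory of \cite{CCMRS}. They proved that its members are analytically holonomic, hence WF-holonomic, and they extended this to complex powers of subanalytic functions.

In these results the phases are subanalytic, up to constant multiples of logarithms. This excludes the Mellin kernel $e^{\ii t\log x}$ as a function of both variables. (Mellin transforms are treated in \cite{CCS}, where the Mellin variable is a parameter over which one does not integrate.) The Fourier transform of this kernel in $t$ is supported on the graph of $\log$. A class which admits both transforms as operators must therefore go beyond subanalytic geometry. Theorems \ref{thm:main} and \ref{thm:class} give such a class. They apply, for instance, to multiple Mellin--Barnes integrals with arbitrary real slopes (Example \ref{ex:MB}), and to the kernel of $e^{\ii tP(D)}$ for any definable real symbol $P$, jointly in space, time and the parameters of $P$.

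\subsection{Sketch of the proof and difference with the subanalytic case}
The proofs in \cite{AD,ACRS} make the phase a monomial. A general o-minimal structure offers no such normal form, no differential equations, and no description of its parametric integrals. We proceed as follows.
\begin{enumerate}
\item A bounded definable function of one variable satisfies symbol estimates away from a finite set. For $\Rae$ we show, by valuation theory, that one finite set serves for all derivatives (Proposition \ref{prop:symbol}).
\item From this we obtain parametrizations by cubes on which given bounded functions have bounded derivatives, of all orders in the case of $\Rae$ (Theorem \ref{thm:param}).
\item The phase is unbounded, so it cannot be treated in this way. We take it as the first coordinate instead. Integration by parts in that coordinate shows that only a bounded number of intervals of values of the phase, of bounded length, contribute.
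\item On each of these intervals the phase is bounded up to an additive constant, and we parametrize again. The charts converge as $h\to0$. The critical points of the limit on the faces of the cube give the set $\Lambda$ of Theorem \ref{thm:phase}.
\end{enumerate}

For finite order, step (2) is a version of the Yomdin--Gromov lemma \cite{Yo,Gr,PW}, in the cellular form of Binyamini and Novikov \cite{BN2}; see also \cite{NZ}. Bounds of all orders are known for subanalytic and power-subanalytic families \cite{BN1,VH}. We give one proof covering the cases that we need, with a flat substitution as in \cite{Pi}. Step (1) follows the ideas behind the preparation theorems of \cite{LR,DS}. Using the value of the phase as a variable, together with o-minimal finiteness, is also the starting point of the stationary set method of \cite{BGZZ} for semialgebraic phases.

\begin{example}\label{ex:sharp}
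Le Gal and Rolin \cite{LGR} construct an o-minimal structure which defines a function of one variable that is not smooth on any interval $(0,\eps)$. It is smooth off a sequence tending to $0$, so its singular support is not contained in a finite set. Hence part (2) of Theorem \ref{thm:main} fails for some $\cM$.

The characteristic function of $\{x>0,\ 0<y<x^{\sqrt2}\}$ is tame for $\Rae$. It is not analytically holonomic at the origin, because no nonzero analytic germ vanishes on the curve $y=x^{\sqrt2}$.
\end{example}

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:tame} we define tame distributions and prove Theorem \ref{thm:class}. Sections \ref{sec:one} and \ref{sec:param}, which are independent of Section \ref{sec:tame}, carry out steps (1) and (2). Theorem \ref{thm:phase} is proved in Section \ref{sec:phase}, and Theorem \ref{thm:main} in Section \ref{sec:holon}, together with a variant at infinity.

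\section{Definable sets and wave front sets}\label{sec:prelim}

\subsection{Basic notation}
Definable means definable in $\cM$ with real parameters, and subanalytic means definable in $\RR_{\rm an}$. We use cell decomposition, definable choice and uniform finiteness without comment, see \cite{vdD}. Cells can be taken $C^k$ for any finite $k$, and analytic when $\cM=\Rae$ \cite{DM}. Put $I=(0,1)$.

For a family $(f_p)_{p\in P}$, constants such as $C$ and $C_k$ never depend on $p$. The family is \emph{bounded in $C^r$} if its members are $C^r$ and each partial derivative of order at most $r$ is bounded by such a constant. For $r=\infty$ the constant may depend on the derivative. An \emph{admissible order} is a positive integer $r$, or $r=\infty$ if $\cM=\Rae$. We often drop $p$ from the notation.

For a Schwartz function $f$ put $\|f\|_k=\max_{|\alpha|\le k}\sup(1+|x|)^k|\partial^\alpha f|$. A point $(x,\xi)$ with $\xi\ne0$ lies outside $\WF^s(u)$ if, for some test function $\chi$ with $\chi(x)\neq0$, the function $(1+|\eta|)^s\widehat{\chi u}(\eta)$ is square integrable on a conic neighborhood of $\xi$. Recall that $\WF(u)$ is the closure of $\bigcup_s\WF^s(u)$ in the complement of the zero section.

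\subsection{Isotropic sets}
A definable set $\Lambda\subset T^*\RR^n=\RR^n\times\RR^n$ is \emph{isotropic} if the form $\sum\dd\xi_j\wedge\dd x_j$ vanishes on each definable $C^1$ submanifold contained in $\Lambda$. It is \emph{conic} if it is stable under $(x,\xi)\mapsto(x,t\xi)$ for $t>0$. The following facts are standard for subanalytic sets.

\begin{lem}\label{lem:iso}
\leavevmode
\begin{enumerate}
\item A definable set covered by countably many definable isotropic sets is isotropic.
\item The closure of a definable isotropic set is isotropic.
\item A conic definable isotropic set is contained in a finite union of conormal bundles of cells of $\RR^n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $N$ be a definable submanifold of the set. By Baire's theorem, each nonempty open subset of $N$ has a nonempty open subset inside one of the isotropic sets. So the form vanishes on a dense subset of $N$, hence on $N$.

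(2) Given $N\subset\overline\Lambda$, take a definable Whitney stratification of $\overline\Lambda$ compatible with $\Lambda$ and $N$ \cite{Loi}. By condition (a), each tangent space of a stratum lies in a limit of tangent spaces of strata contained in $\Lambda$. So the form vanishes on all strata, and hence on $N$.

(3) Let $(x(t),\xi(t))$ be a definable $C^1$ curve in the set. Under $(t,\lambda)\mapsto(x(t),\lambda\xi(t))$ the symplectic form pulls back to $(\xi\cdot x')\,\dd\lambda\wedge\dd t$. Where this is nonzero, the map is an immersion onto a surface that is not isotropic. Hence $\xi\cdot x'=0$. Now decompose the set into cells, with $x$ as the first group of variables. Each cell projects submersively onto a cell $S\subset\RR^n$, and therefore lies in the conormal bundle of $S$.
\end{proof}

\section{Tame distributions}\label{sec:tame}

\begin{defn}[Oscillatory families]\label{def:osc}
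A family $(u_\eps)_{\eps\in I}$ of measures on $\RR^n$ is \emph{oscillatory} if it is a finite sum of families of the form
\[
\la u_\eps,f\ra=\int_{S_\eps}a_\eps(y)\,b(G_\eps(y))\,e^{\ii\varphi_\eps(y)}f(F_\eps(y))\,\dd y .
\]
Here the sets $S_\eps\subset\RR^m$ and the maps $a_\eps,\varphi_\eps:S_\eps\to\RR$, $F_\eps:S_\eps\to\RR^n$ and $G_\eps:S_\eps\to\RR^l$ form definable families, $b$ is a smooth complex function on $\RR^l$, and for some $C$ and some integer $N$,
\[
|G_\eps(y)|\le C,\qquad |y|+|a_\eps(y)|+|F_\eps(y)|\le C\eps^{-N}\qquad(y\in S_\eps).
\]
\end{defn}

\begin{defn}[Tame distributions]\label{def:tame}
A tempered distribution $u$ on $\RR^n$ is \emph{tame} if there are an oscillatory family $(u_\eps)$ and constants $C,k$ and $\delta>0$ such that
\begin{equation}\label{eq:tame}
|\la u-u_\eps,f\ra|\le C\eps^\delta\|f\|_k
\end{equation}
for all Schwartz functions $f$ and all small $\eps$. A distribution $u$ on an open set $U\subset\RR^n$ is \emph{locally tame} if $\chi u$ is tame for each $\chi\in C_c^\infty(U)$.
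\end{defn}

One may insert in an oscillatory family a factor $\beta(H_\eps(y))$, with $\beta$ a test function and $H_\eps$ any definable family: restrict $S_\eps$ so that $H_\eps$ is bounded, and add $H_\eps$ to $G_\eps$. The five propositions of this section prove Theorem \ref{thm:class}.

\begin{prop}[Fourier transforms, derivation, push-forward]\label{prop:ops}
Tame distributions are stable under linear combinations, tensor products, partial derivatives, partial Fourier transforms, and multiplication by polynomials and test functions. If $u$ is locally tame on $U$ and $g:U\to V$ is smooth, definable and proper on $\Supp u$, then $g_*u$ is locally tame.
\end{prop}
\begin{proof}
By \eqref{eq:tame} we have $|\la u_\eps,f\ra|\le C\|f\|_k$ uniformly in $\eps$. This gives the statement on tensor products, and linear combinations are clear. Let $A$ be a continuous operator between Schwartz spaces, and let $A_\eps$ be operators with $\|(A-A_\eps)f\|_k\le C\eps\|f\|_{k'}$. Then $u_\eps\circ A_\eps$ approximates $u\circ A$ as in \eqref{eq:tame}. So $u\circ A$ is tame provided that $u_\eps\circ A_\eps$ is oscillatory.

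For multiplication operators take $A_\eps=A$. For $A=\partial_j$ take the difference quotient with step $\eps$. For the Fourier transform in $x'$, where $x=(x',x'')$, take $A_\eps f=A(\beta(\eps\,\cdot)f)$, with $\beta$ a test function equal to $1$ near $0$. This adds an integration variable $\xi'$, adds $-F'_\eps\cdot\xi'$ to the phase, and replaces $F_\eps$ by $(\xi',F''_\eps)$. Finally, the push-forward is locally given by operators $Af=\chi\cdot(f\circ g)$ with $\chi\in C_c^\infty(U)$, and we take $A_\eps=A$.
\end{proof}

In particular, by partitions of unity, being locally tame is a local property.

\begin{prop}[Pull-back and products]
Let $g:U\to V\subset\RR^n$ be smooth and definable, and let $u$ be locally tame on $V$. Suppose that $\WF(u)$ contains no point $(g(x),\eta)$ with ${}^t\dd g(x)\eta=0$. Then $g^*u$ is locally tame. The product of two locally tame distributions is locally tame if their wave front sets contain no pair of opposite covectors.
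\end{prop}
\begin{proof}
We may suppose that $u$ is tame. By the proof of \cite[Theorem 8.2.4]{Ho}, for $\chi$ with small support there is a test function $\psi$ such that
\[
\la g^*u,\chi f\ra=(2\pi)^{-n}\int\widehat{\psi u}(\eta)\Big(\int\chi(x)f(x)e^{\ii\eta\cdot g(x)}\dd x\Big)\dd\eta ,
\]
and the outer integrand is at most $C(1+|\eta|)^{-n-1}\|f\|_{k'}$. Restrict to $|\eta|\le\eps^{-\kappa}$, with $\kappa>0$ rational, and replace $u$ by $u_\eps$. The result is an oscillatory family, and the error is $O(\eps^\kappa+\eps^{\delta-\kappa(k+n)})\|f\|_{k'}$. Now take $\kappa$ small. A product is the pull-back of a tensor product to the diagonal.
\end{proof}

\begin{prop}[Mellin transforms]
Suppose that $\exp$ is definable. Let $u$ be a tame distribution given by a function of $(x_1,x')$, and let $\sigma\in\RR$. Suppose that $(x_1^{\sigma-\gamma-1}+x_1^{\sigma+\gamma-1})(1+|x'|)^{-N}u$ is integrable over $\{x_1>0\}$ for some $N$ and some $0<\gamma\le1$. Then
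\[
w(t,x')=\int_0^\infty u(x_1,x')\,x_1^{\sigma+\ii t-1}\dd x_1
\]
is tame. The inverse Mellin transform of any tame distribution is locally tame on $\{x_1>0\}$.
\end{prop}
\begin{proof}
Take $\beta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, put $\rho=\eps^\kappa$, and set
\[
A_\eps f(x)=\beta\Big(\frac{\log x_1}{\log\rho}\Big)x_1^{\sigma-1}\int\beta(\rho t)\,e^{\ii t\log x_1}f(t,x')\,\dd t
\]
for $x_1>0$, extended by zero. We have $|\la w,f\ra-\la u,A_\eps f\ra|\le C\rho^\gamma\|f\|_{k'}$. Also $\|A_\eps f\|_k\le C\rho^{-c}\|f\|_{k'}$, with $c$ independent of $\kappa$. The family $u_\eps\circ A_\eps$ is oscillatory, and it approximates $w$ as required when $c\kappa<\delta$. The inverse transform is a partial Fourier transform, followed by the substitution of $\log x_1$ and multiplication by a smooth function.
\end{proof}

\begin{prop}[Oscillatory integrals]\label{prop:examples}
Let $a,\varphi,F,G$ be definable on $\RR^m$, with $G$ bounded, and let $b$ be smooth. Suppose that $\int|a|(1+|a|+|y|)^\delta\dd y<\infty$ for some $\delta>0$, or that $\cM=\Rae$ and $a$ is integrable. Then $F_*(a\,b(G)e^{\ii\varphi}\dd y)$ is tame.
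\end{prop}
\begin{proof}
In the first case restrict the integral to $S_\eps=\{|y|+|a|\le1/\eps,\ |F|\le1/\eps\}$. The error is $O(\eps^\delta+\eps)\|f\|_1$. The second case reduces to the first by Proposition \ref{prop:transport} below.
\end{proof}

\begin{example}\label{ex:MB}
Let $\ell_j$ be real linear forms on $\RR^n$, let $\sigma_j>0$, and suppose that $P(t)=\prod_j\Gamma(\sigma_j+\ii\ell_j(t))^{\pm1}$ has polynomial growth. By Stirling's expansion, for $\pm\tau\ge1$,
\[
\Gamma(\sigma+\ii\tau)=|\tau|^{\sigma-1/2}e^{-\pi|\tau|/2}\,e^{\ii(\tau\log|\tau|-\tau)}\,b_\pm(1/|\tau|),
\]
where $b_\pm$ is smooth and has no zero on $[0,1]$. By Propositions \ref{prop:ops} and \ref{prop:examples}, $P$ is tame for $\Rae$. So is its Fourier transform, which is a Mellin--Barnes integral written in logarithmic coordinates.
\end{example}

For the last statement of Theorem \ref{thm:class} we recall some notions from \cite{ACRS}. A function is constructible if it is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. Each $\Cexp$-class function has the form $\int_\RR H(\cdot,t)e^{\ii t}\dd t$, with $H$ constructible and integrable in $t$ \cite[Section 2]{ACRS}. A distribution $u$ is of $\Cexp$-class if $(\eps,x)\mapsto(u*\Psi_\eps)(x)$, extended by zero where it is undefined, is a $\Cexp$-class function. Here $\Psi_\eps=\eps^{-n}\Psi(\cdot/\eps)$ for a fixed even test function $\Psi$ of integral $1$.

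\begin{prop}
Each $\Cexp$-class distribution $u$ on an open set $U$ is locally tame for $\Rae$.
\end{prop}
\begin{proof}
Let $\chi\in C_c^\infty(U)$, let $K\subset U$ be a compact semialgebraic neighborhood of $\Supp\chi$, and put $w_\eps=u*\Psi_\eps$. For small $\eps$ we have $|w_\eps|\le C\eps^{-N}$ on $K$ and $|\la\chi u-\chi w_\eps,f\ra|\le C\eps\|f\|_k$. Write $w_\eps(x)=\int H(\eps,x,t)e^{\ii t}\dd t$.

By \cite[Corollary 3.5]{CM} there is a subanalytic cell decomposition with the following property. On each cell with open fibers, $H$ is a finite sum of terms
\[
d(\eps,x)\,S(\eps,x,t)\,|t-\theta(\eps,x)|^\alpha(\log|t-\theta(\eps,x)|)^l,
\]
with $d$ constructible, $S$ bounded and $\theta$ subanalytic, and the product of the last two factors is integrable over the fibers. Thus $\alpha>-1$ if a fiber accumulates at $\theta$, and $\alpha<-1$ if a fiber is unbounded. Let $\theta_j$ run over these centers and over the functions whose graphs are the remaining cells. Put
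\[
T_R=\{t:|t|\le R\text{ and }|t-\theta_j|\ge1/R\text{ for all }j\}.
\]
Constructible functions have subanalytic majorants. So there are constants $N',\delta>0$ and a subanalytic function $c(\eps,x)\ge1$ such that, for $R\ge c(\eps,x)$,
\[
|H|\le R^{N'}\text{ on }T_R,\qquad\int_{\RR\smallsetminus T_R}|H|\,\dd t\le R^{-\delta}.
\]

Let $K_\eps$ be the set of points of $K$ at distance at least $\eps^{N+1}$ from the discontinuities of $c(\eps,\cdot)$. These discontinuities form a subanalytic family of sets of dimension less than $n$, so $\vol(K\smallsetminus K_\eps)=O(\eps^{N+1})$ by the tube estimates of \cite[Chapter 5]{YC}. The maximum of $c(\eps,\cdot)$ on $K_\eps$ is finite and subanalytic in $\eps$. Hence it is at most $R=\eps^{-N''}$ for some $N''\ge1$ and all small $\eps$. Integrating $\chi He^{\ii t}f$ over $\{x\in K_\eps,\ t\in T_R\}$ gives an oscillatory family, which differs from $\chi w_\eps$ by $O(\eps+\eps^\delta)$ in $L^1$.
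\end{proof}

\section{Estimates in one variable}\label{sec:one}

In this section we prove the following two results.

\begin{prop}[Symbol estimates]\label{prop:symbol}
Let $r$ be admissible and let $f_p:\RR\to\RR$ be a bounded definable family. There is a definable family of nonempty finite sets $Z_p$ such that $f_p$ is $C^r$ outside $Z_p$ and, for each integer $k\le r$,
\[
|f_p^{(k)}(t)|\le C_k\dist(t,Z_p)^{-k}.
\]
\end{prop}

\begin{prop}\label{prop:transport}
Let $a$ be an integrable function on $\RR^m$, definable in $\Rae$. Then $a\,\dd y$ is a finite sum of measures $Y_*(a'\dd s)$, with $Y:I^m\to\RR^m$ definable and $a'$ bounded and definable.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:symbol} for finite $r$]
Choose $Z_p$ so that, on each complementary interval, $f$ is $C^{r+1}$ and its derivatives of order at most $r+1$ have constant sign. Let $d=\dist(t,Z_p)$. Then $|f^{(k)}|\ge|f^{(k)}(t)|$ on an interval of length $d$ on one side of $t$. A $k$-th difference of $f$ with step $d/(k+1)$ on that interval has absolute value at least $|f^{(k)}(t)|(d/(k+1))^k$, and at most $2^k\sup|f|$.
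\end{proof}

In the rest of this section $\cM=\Rae$.

\subsection{The field of germs at a cut}
Let $M$ be an elementary extension of $\Rae$, let $y\notin M$ lie in a further elementary extension, and let $K$ be the definable closure of $M\cup\{y\}$. Elements of $K$ are germs of $M$-definable functions at the cut of $y$. They can be differentiated with respect to $y$, or to any other element of $K\smallsetminus M$. Let $v$ be the valuation whose ring consists of the finite elements, namely those bounded by a real number.

Call a field $M\subset L\subset K$ \emph{closed} if it is stable under all subanalytic functions, and write $L\la z\ra$ for the closed field generated by $L$ and $z$. The value group $vL$ is then a $\QQ$-vector space. By \cite{DMM}, $K$ is the smallest closed field which contains $y$ and is stable under $\exp$ and $\log$.

Let $\fG\subset K^\times$ be a group which contains $\RR^\times$ and is stable under $z\mapsto|z|^q$ for $q\in\QQ$. An element is \emph{prepared by $\fG$} if it has the form
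\[
z_0\,U(z_1,\dots,z_l),
\]
where all $z_i$ lie in $\fG$, the elements $z_1,\dots,z_l$ are infinitesimal, and $U$ is a real convergent power series with $U(0)\ne0$. A field is prepared by $\fG$ if its nonzero elements are. The prepared elements form a group of the same kind, and substitution of series shows that being prepared is transitive.

\begin{lem}\label{lem:prep}
Let $L$ be closed and $z\in K\smallsetminus L$. Then $L\la z\ra$ is prepared by the group generated by $L^\times$ and the $|z-\theta|^q$ with $\theta\in L$ and $q\in\QQ$. If $v(z)\notin vL$, it is prepared by $L^\times|z|^\QQ$. In all cases $\dim_\QQ(vL\la z\ra/vL)\le1$.
\end{lem}
\begin{proof}
By the preparation theorem of \cite{LR}, a nonzero element of $L\la z\ra$ has the form $a|z-\theta|^qV(t_1,\dots,t_l)$ with $t_j=b_j|z-\theta|^{q_j}$. Here $a,b_j,\theta\in L$, the exponents are rational, the $t_j$ are finite, and $V$ is analytic and nonzero at the standard part $(r_j)$ of $(t_j)$. It suffices to show that each $t_j-r_j$ is zero or prepared. This is clear if $q_j=0$ or $r_j=0$. Otherwise $|z-\theta|=c(1+w)$, where $c=(r_j/b_j)^{1/q_j}$ and $w=\pm(z-\theta')/c$ is infinitesimal, with $\theta'\in L$. Then $t_j-r_j=r_j((1+w)^{q_j}-1)$ is $w$ times a unit in $w$.

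If $v(z)\notin vL$, then $z-\theta$ equals $z(1-\theta/z)$ or $-\theta(1-z/\theta)$ with an infinitesimal quotient. This gives the second assertion. If some $v(z-\theta)$ lies outside $vL$, the third follows from the second applied to $z-\theta$. Otherwise it follows from the first.
\end{proof}

\begin{lem}\label{lem:indep}
Let $z_0,\dots,z_n\in K$ be positive, with values outside $vM$.
\begin{enumerate}
\item For each finite $g\in K$, the derivative $\dd g/\dd\log z_0$ is infinitesimal.
\item If each $\dd\log z_{i+1}/\dd\log z_i$ is infinitesimal, then the $v(z_i)$ are linearly independent modulo $vM$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\eta=\log z_0$. Suppose that $|g|\le C$ and $|\dd g/\dd\eta|\ge1/C$ for a real $C$. These inequalities hold on an $M$-definable interval around $\eta$, whose length is then at most $2C^2$. So $\eta-c$ is finite for some $c\in M$, and $v(z_0)=v(e^c)$, a contradiction.

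(2) A relation gives a finite element $g=\sum_{i\ge j}q_i\log z_i-c$, with $q_j\ne0$ and $c\in M$. Then $\dd g/\dd\log z_j$ has standard part $q_j$, contrary to (1).
\end{proof}

We now exhaust $K$ by prepared fields. Put $\eta_0=y$. If some $c_i\in M$ satisfies $v(\eta_i-c_i)\notin vM$, put
\[
y_i=|\eta_i-c_i|,\qquad\eta_{i+1}=\log y_i .
\]
Otherwise stop. Let $L$ be $M\la\eta_N\ra$ if the process stops at $\eta_N$, and let $L=M$ if it does not stop. In both cases $vL=vM$. Let $L_0$ be the closed field generated by $L$ and the $y_i$. It contains all the $\eta_i$. Let $L_{e+1}$ be the closed field generated by $\exp(L_e)$.

\begin{lem}\label{lem:tower}
The field $L_0$ is prepared by the group generated by $M^\times$ and the $|\eta_i-c|^q$ with $c\in M$ and $q\in\QQ$. The field $L_{e+1}$ is prepared by $\pm\exp(L_e)$. Each $L_e$ is stable under $\log$, and $K=\bigcup_eL_e$.
\end{lem}
\begin{proof}
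When defined, $y_{i+1}$ is infinite, since otherwise $v(y_i)=v(e^{c_{i+1}})$. So $\dd\log y_{i+1}/\dd\log y_i=\pm1/y_{i+1}$ is infinitesimal, and the $v(y_i)$ are independent modulo $vM$. Lemma \ref{lem:prep} now gives the first assertion. It also shows that a positive element of $L_0$ has the form $aw\prod y_i^{q_i}$, with $a\in M$ and $w$ positive and $v(w)=0$. Its logarithm lies in $L_0$, because $\log$ is subanalytic on compact subintervals of $\RR_{>0}$.

Suppose that $L_e$ is stable under $\log$, and put $\fG=\pm\exp(L_e)\supset L_e^\times$. Let $L'\supset L_e$ be closed and prepared by $\fG\cap L'$, as is the case for $L'=L_e$. The prepared form shows that $L'$ is stable under $\log$. Let $z=e^g$ with $g\in L_e$. If $v(z)=v(a)$ for a positive $a\in L'$, then $g-\log a$ is finite, and $z=a\exp(g-\log a)$ lies in $L'$. Otherwise $L'\la z\ra$ is prepared by $\fG\cap L'\la z\ra$, by Lemma \ref{lem:prep}. Adjoining exponentials one at a time, we see that $L_{e+1}$ is prepared by $\fG$ and stable under $\log$. The union of the $L_e$ is therefore closed and stable under $\exp$ and $\log$.
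\end{proof}

\subsection{Estimates of all orders}
For $f,w\in K$, write $f\lhd w$ if there are definable families over $\RR$, indexed by $p\in P$, of open intervals $J_p\ne\RR$ and of functions $f_p,w_p$ on $J_p$, with the following two properties.
\begin{itemize}
\item The $f_p$ are smooth, and $\dist(t,\partial J_p)^k|f_p^{(k)}(t)|\le C_kw_p(t)$ for all $k\ge0$, all real $p\in P$ and all real $t\in J_p$.
\item For some $p\in P(M)$ we have $y\in J_p$, $f=f_p(y)$ and $w=w_p(y)$.
\end{itemize}
The estimates persist when we add parameters and shrink $P$ and $J_p$. Hence finitely many such relations can be witnessed on common intervals. Moreover, any first-order relation between the germs involved can be assumed to hold throughout the real family, because it holds on an $M$-definable interval around $y$.

Let $\mathcal R$ be the set of $f\ne0$ with $f\lhd|f|$. By the Leibniz and chain rules, $\mathcal R$ is a group which contains $M^\times$ and is stable under $f\mapsto|f|^q$. The same rules give $U(z_1,\dots,z_l)\lhd1$ for a convergent series $U$ and infinitesimal $z_i\lhd1$. So $\mathcal R$ contains each element that it prepares.

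\begin{lem}\label{lem:allorders}
Each $f\in K$ satisfies $f\lhd1+f^2$.
\end{lem}
\begin{proof}
We first show by induction that $\eta_i-c\in\mathcal R$ for all $c\in M$. For $i=0$, use an interval which does not contain $c$. Next, $\eta_{i+1}-c=\log z$ with $z=e^{-c}y_i\in\mathcal R$. If $z-1$ is not infinitesimal, then $|\log z|$ exceeds a positive real number, while $\dist(t,\partial J_p)^k|(\log z)^{(k)}|\le C_k$ for $k\ge1$. If $z-1$ is infinitesimal, then $z-1=\pm e^{-c}(\eta_i-c')\in\mathcal R$ for some $c'\in M$, and $\log z$ is $z-1$ times a unit in $z-1$. In both cases $\log z\in\mathcal R$. By Lemma \ref{lem:tower}, $L_0^\times\subset\mathcal R$. This proves the lemma for $L_0$.

Suppose it holds for $L_e$, and let $g\in L_e$. On a suitable family,
\[
\dist(t,\partial J_p)^k|(e^g)^{(k)}|\le C_ke^g(1+g^2)^k\le C_k'(1+e^{2g}).
\]
So $z\lhd1+z^2$ for each $z\in\pm\exp(L_e)$. Write a nonzero $f\in L_{e+1}$ as $z_0U(z_1,\dots,z_l)$. Then $U(z_1,\dots,z_l)\lhd1$, hence $f\lhd1+z_0^2$. Since $z_0/f$ is finite, $f\lhd1+f^2$.
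\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symbol} for $r=\infty$]
Call the given family $(g_x)_{x\in X}$. Let $(x,y)$ be a point of $X\times\RR$ in an elementary extension, and let $M$ be the definable closure of $x$. If $y\in M$, then $(x,y)$ lies on the graph of a definable function of $x$. Otherwise $g_x(y)\lhd1$ by Lemma \ref{lem:allorders}, and the witnessing parameter is a definable function $p(x)$. After shrinking the intervals, $(x,y)$ lies in the definable set
\[
\{(x,t):p(x)\in P,\ t\in J_{p(x)},\ g_x=f_{p(x)}\text{ on }J_{p(x)}\},
\]
where $\dist(t,\partial J_p)^k|f_p^{(k)}(t)|\le C_k$ for all $k$. By the compactness theorem, finitely many such sets and graphs cover $X\times\RR$. Let $Z_x$ consist of $0$, the values of the functions with these graphs, and the endpoints of these intervals. Each $t\notin Z_x$ lies in one of the intervals $J$, and $\dist(t,\partial J)\ge\dist(t,Z_x)$.
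\end{proof}

\subsection{Integrable functions}
The next argument adapts Rosenlicht's asymptotic integration in Hardy fields of finite rank \cite{Ro}.

\begin{lem}\label{lem:asint}
For each $f\in K^\times$ there is $g\in K$ with $v(\dd g/\dd y)=v(f)$.
\end{lem}
\begin{proof}
If $vK=vM$, take $g=ay$ with a suitable $a\in M$. Otherwise choose $z_0>0$ with $v(z_0)\notin vM$. Given $z_i$, put $f_i=f\,\dd y/\dd\log z_i$. If $v(f_i)=v(a)$ with $a\in M$, take $g=a\log z_i$. If not, put $z_{i+1}=|f_i|$ and $\kappa=\dd\log z_{i+1}/\dd\log z_i$. If $\kappa$ is not infinitesimal, then $g=f_i/\kappa$ works by Lemma \ref{lem:indep}(1), because
\[
\frac{\dd g}{\dd\log z_i}=f_i\Big(1+\frac{\dd(1/\kappa)}{\dd\log z_i}\Big).
\]
If $\kappa$ is infinitesimal, continue with $z_{i+1}$.

Suppose that this does not terminate. Then the $v(z_i)$ are independent modulo $vM$, by Lemma \ref{lem:indep}(2). Now $f$ and $z_0$ lie in a closed field $L'$ obtained from $M\la y\ra$ by adjoining finitely many exponentials and logarithms in succession, each outside the preceding field. Subanalytic functions over $M$ are differentiable at this independent tuple of generators, so $L'$ is stable under $\dd/\dd y$ by the chain rule. Hence $L'$ contains all the $z_i$. But $vL'/vM$ has finite dimension by Lemma \ref{lem:prep}, a contradiction.
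\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
We use induction on $m$, the case $m=0$ being trivial. Write the variables as $(x,t)\in\RR^{m-1}\times\RR$. By Lemma \ref{lem:asint} and compactness, there is a cell decomposition such that on each open cell either $a=0$, or $a$ has no zero and a definable $C^1$ function $g$ satisfies $C^{-1}|a|\le\partial_tg\le C|a|$.

On a cell of the second kind, let $\ell(x)$ be the length of the range of $g(x,\cdot)$. It is definable, and $\ell(x)\le C\int|a(x,t)|\dd t$. So $\ell$ is finite almost everywhere and integrable. In the coordinate $s=(g-\inf_tg)/\ell\in I$, the measure becomes $a'(x,s)\ell(x)\,\dd x\,\dd s$ with $|a'|\le C$. Apply the induction hypothesis to $\ell$.
\end{proof}

\section{A parametrization result for definable families}\label{sec:param}

A \emph{chart} of order $r$ is a $C^r$ diffeomorphism $\sigma$ from $I^m$ onto an open subset of $I^m$ whose first component is an increasing function of $s_1$ alone.

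\begin{theorem}\label{thm:param}
Let $r$ be admissible and let $f_p:I^m\to\RR^l$ be a bounded definable family. After a finite definable partition of the parameter set, there are finitely many definable families of charts $\sigma_p$ of order $r$ with the following properties.
\begin{enumerate}
\item For each $p$ the images are disjoint and cover $I^m$ up to a null set.
\item The families $\sigma_p$ and $f_p\circ\sigma_p$ are bounded in $C^r$.
\end{enumerate}
\end{theorem}

The usual induction treats one derivative at a time, and does not terminate when $r=\infty$. We replace it by Lemma \ref{lem:separate}, which treats all derivatives at once. We will use the standard inequality
\begin{equation}\label{eq:interp}
\|f\|_{C^j}^2\le C_j\|f\|_{C^0}\|f\|_{C^{2j}}
\end{equation}
for functions on a fixed box. The first lemma uses Kurdyka's curve of almost minimal gradient \cite{Ku}.

\begin{lem}\label{lem:level}
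Let $z_p:I^m\to\RR$ be a definable family. There is a definable family of nonempty finite sets $Z_p$ such that, for $t\notin Z_p$ and $\rho>0$,
\[
\vol\{x:|z_p(x)-t|\le\rho\}\le C\rho/\dist(t,Z_p).
\]
\end{lem}
\begin{proof}
Remove a null set, so that $z$ is $C^1$ on an open set. For $t$ in its range put $\mu(t)=\inf\{|\nabla z(x)|:z(x)=t\}$. Let $\gamma$ be a definable family of curves with $z(\gamma(t))=t$. Proposition \ref{prop:symbol}, applied to $\gamma$ extended by zero, gives finite sets $Z$ of bounded cardinality such that
\begin{equation}\label{eq:talweg}
1=\nabla z(\gamma(t))\cdot\gamma'(t)\le C|\nabla z(\gamma(t))|/\dist(t,Z)\qquad(t\notin Z).
\end{equation}
If $\mu$ vanished on an interval, we could take curves $\gamma_\delta$ over it with $|\nabla z(\gamma_\delta)|<\delta$. The interval would lie within distance $C\delta$ of boundedly many points, for every $\delta>0$, which is impossible. So $\mu>0$ outside a finite set, which we add to $Z$. Choosing $\gamma$ with $|\nabla z(\gamma(t))|\le2\mu(t)$ in \eqref{eq:talweg}, we obtain
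\[
|\nabla z(x)|\ge c\dist(z(x),Z)
\]
with $c>0$ independent of $p$.

Put $d=\dist(t,Z)$. We may assume that $\rho\le d/2$. The set to be measured is then covered by its $m$ subsets on which $|\partial_jz|\ge cd/(2m)$. The $j$-th subset meets each line parallel to the $j$-th axis in boundedly many intervals, each of length $O(\rho/d)$. Fubini's theorem concludes the proof.
\end{proof}

\begin{lem}\label{lem:separate}
Let $r$ be admissible and $r'=(4r+4)m$. Let $g_p:I\times I^m\to\RR$ be a definable family such that the functions $g_p(t,\cdot)$ are bounded in $C^{r'}$, uniformly in $(p,t)$. There is a definable family of finite sets $Z_p\supset\{0,1\}$ such that $g_p$ is $C^r$ on $(I\smallsetminus Z_p)\times I^m$ and
\[
|\partial_t^i\partial_x^\alpha g_p(t,x)|\le C_{i,\alpha}\dist(t,Z_p)^{-i}\qquad(i+|\alpha|\le r).
\]
\end{lem}
\begin{proof}
Apply Proposition \ref{prop:symbol} with order $r'$ to the functions $g_p(\cdot,x)$, extended by zero. List the exceptional points as definable functions $z_1(x),\dots,z_L(x)$. Let $Z$ consist of $0$, $1$ and the sets which Lemma \ref{lem:level} gives for the $z_\nu$. Fix $t_0\in I\smallsetminus Z$, put $d=\dist(t_0,Z)$, and let
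\[
G(t,x)=g(t_0+td/4,x)\qquad(|t|\le2).
\]
For each integer $1\le j\le r$ we must bound $G$ in $C^j((-1,1)\times I^m)$, uniformly in $p$ and $t_0$.

Put $k=4j+4$. Take $\psi\in C_c^\infty((-1,1))$ with integral $1$ and with vanishing moments of orders $1,\dots,k-1$. For $|t|\le1$ and $0<\rho\le1$ put
\[
G_\rho(t,x)=\int G(t-\rho s,x)\psi(s)\,\dd s .
\]
Then $\|G_\rho\|_{C^{2j}}\le C\rho^{-2j}$. We claim that
\begin{equation}\label{eq:approx}
|G-G_\rho|\le C\rho^{k/2}.
\end{equation}

Fix $t$ and put $D=(G-G_\rho)(t,\cdot)$. Let $E$ be the set of $x$ for which some $z_\nu(x)$ lies within $d\sqrt\rho$ of $t_0+td/4$. By Lemma \ref{lem:level}, $\vol E\le C_0\sqrt\rho$. For $x\notin E$, the symbol estimates give $|\partial_t^kG(t',x)|\le C\rho^{-k/2}$ when $|t'-t|\le\rho$. Taylor's formula then gives $|D(x)|\le C\rho^{k/2}$ for $x\notin E$.

We extend this bound across $E$ by using the smoothness in $x$. We may assume that $2C_0\sqrt\rho<1$, as \eqref{eq:approx} is trivial otherwise. Each point of $I^m$ lies in a cube $Q\subset I^m$ of volume $2C_0\sqrt\rho$. Since $D$ is bounded in $C^{km}$ and $Q$ has side $O(\rho^{1/(2m)})$, the function $D$ is within $C\rho^{k/2}$ of a polynomial of degree less than $km$ on $Q$. This polynomial is $O(\rho^{k/2})$ on $Q\smallsetminus E$, which fills at least half of $Q$. By the Remez inequality it is $O(\rho^{k/2})$ on all of $Q$. This proves \eqref{eq:approx}.

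By \eqref{eq:interp} we now have $\|G_\rho-G_{\rho/2}\|_{C^j}\le C\rho^{k/4-j}=C\rho$. Summing over $\rho=1,\frac12,\frac14,\dots$ bounds $G$ in $C^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
All choices below are definable in $p$. We partition the parameter set whenever this is needed to make a number of pieces constant. Put $d(t)=\min(t,1-t)$.

\emph{A substitution.} Let $\omega(s)=w(s)/(w(s)+w(1-s))$, where $w(s)=s^{2r}$ for finite $r$ and $w(s)=e^{-1/s}$ for $r=\infty$. This is an increasing definable diffeomorphism of $I$, and $|\omega^{(j)}|\le C_k\,d(\omega)^{1-j/(2k)}$ for integers $1\le j\le k\le r$. Suppose that a family $g(t,x)$ satisfies
\begin{equation}\label{eq:half}
|\partial_x^\alpha g|\le C_\alpha,\qquad|\partial_t^i\partial_x^\alpha g|\le C_{i,\alpha}\,d(t)^{1/2-i}\quad(i\ge1)
\end{equation}
for derivatives of total order at most $r$. Then $g(\omega(s),x)$ is bounded in $C^r$. Indeed, for $k\ge1$ its derivative $\partial_s^k\partial_x^\alpha$ is a sum of terms $(\partial_t^i\partial_x^\alpha g)\,\omega^{(j_1)}\cdots\omega^{(j_i)}$ with $j_1+\dots+j_i=k$, and each term is $O(d(\omega)^{1/2-i}d(\omega)^{i-1/2})$.

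\emph{The case $m=1$.} Add the identity to the components of $f$. Subdivide $I$ so that on each piece $f$ is $C^1$ and one fixed component has the largest derivative in absolute value. Use this component, normalized affinely, as a new increasing coordinate. Then $f'$ is bounded. Apply Proposition \ref{prop:symbol} to $f'$, subdivide at the exceptional points, and rescale each piece affinely to $I$. Now $|f^{(i)}|\le C_id^{1-i}$ for $i\ge1$, and we substitute $\omega$.

\emph{The case $m>1$.} Apply the induction hypothesis to $f_p(t,\cdot)$, with parameter $(p,t)$ and order $(8r+4)(m-1)$. After subdividing and rescaling the $t$-interval, we have finitely many families of charts $\tau_t$ of $I^{m-1}$. We treat them separately. Put
\[
g(t,x)=\big(t,\ \tau_t(x),\ f(t,\tau_t(x))\big).
\]
It suffices to make $g$ bounded in $C^r$ by subdivisions and increasing substitutions in $t$ alone; property (1) then follows from Fubini's theorem. These operations preserve the bounds on the derivatives in $x$.

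By Lemma \ref{lem:separate} we may assume that $g$ is $C^1$ and that $\lambda(t)=\sup_x|\partial_tg(t,x)|$ is finite. Choose a definable $\gamma(t)$ with $|\partial_tg(t,\gamma(t))|\ge\lambda(t)/2$. By the chain rule,
\[
\lambda(t)\le2\Big|\frac{\dd}{\dd t}g(t,\gamma(t))\Big|+C|\gamma'(t)| .
\]
Reparametrize $t$ by applying the case $m=1$ to $t\mapsto(\gamma(t),g(t,\gamma(t)))$. After this, $\partial_tg$ is bounded.

Apply Lemma \ref{lem:separate} again, with order $2r$, then subdivide and rescale. The derivative $\partial_tg$ remains bounded, and $|\partial_t^i\partial_x^\alpha g|\le Cd(t)^{-i}$ for $i+|\alpha|\le2r$. Consequently, for each $t$ the function
\[
(s,x)\longmapsto g(t+s\,d(t)/2,x)-g(t,x)
\]
on $(-1,1)\times I^{m-1}$ is $O(d(t))$ and is bounded in $C^{2r}$. Inequality \eqref{eq:interp} now gives \eqref{eq:half}, and we substitute $\omega$.
\end{proof}

\section{Stationary phase for definable families}\label{sec:phase}

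We prove Theorem \ref{thm:phase} with an extra parameter and a smooth factor.

\begin{theorem}\label{thm:family}
Let $Q$ be a definable set. Let $a_p,\varphi_p,F_p,G_p$ be definable families of maps from $I^m$ to $\RR,\RR,\RR^n,\RR^l$, indexed by $p=(q,h)\in Q\times I$, with $a,F,G$ bounded. For each $k\ge1$ there is a definable family of compact isotropic sets $\Lambda_q$ with the following property. Let $q\in Q$, $b\in C^\infty(\RR^l)$ and $\chi\in C_c^\infty(\RR^n)$, and let $K\subset\{|\xi|\le1\}$ be compact with $(\Supp\chi\times K)\cap\Lambda_q=\emptyset$. Then, uniformly for $\xi\in K$,
\begin{equation}\label{eq:J}
\int_{I^m}a_p\,b(G_p)\,\chi(F_p)\,e^{\ii(\varphi_p-\xi\cdot F_p)/h}\,\dd y=O(h^k)\qquad(h\to0).
\end{equation}
For $\Rae$ one family $\Lambda_q$ works for all $k$.
\end{theorem}

\begin{proof}
Take $r=\infty$ for $\Rae$, and $r=k+2$ otherwise. The construction of $\Lambda_q$ will depend on $k$ only through $r$.

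\emph{Step 1. The phase as a coordinate.}
Fix an increasing semialgebraic diffeomorphism $\kappa:\RR\to I$. Up to a null set, $I^m$ is the disjoint union of an open set on which $\varphi$ takes finitely many values and of finitely many open sets on each of which, for some $j$,
\[
y\longmapsto\big(\kappa(\varphi(y)),(y_i)_{i\ne j}\big)
\]
is a $C^1$ diffeomorphism onto an open set $\Omega\subset I^m$. To see this, decompose the set where $\partial_j\varphi$ is the first nonzero partial derivative into cells, with $y_j$ as the last variable.

Let $Y$ be the inverse of such a diffeomorphism. Apply Theorem \ref{thm:param} to the map $(1,Y,a\circ Y,F\circ Y,G\circ Y)$ on $\Omega$, extended by zero to $I^m$. The first component shows that the image of each chart $\sigma$ is contained in $\Omega$ or disjoint from it. Keep the charts of the first kind. In the coordinates $y=Y(\sigma(s))$, the maps $a,F,G$ are bounded in $C^r$. The Jacobian has constant sign and is bounded in $C^{r-1}$. The phase is $\varphi=\tau(s_1)$, where $\tau=\kappa^{-1}\circ\sigma_1$ is increasing.

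The function $\tau$ may be unbounded, but its inverse $\zeta$ is bounded. Let $\Theta_p$ be a definable family of nonempty finite sets which contains the finitely many values of $\varphi$ mentioned above, the finite endpoints of the intervals $\tau(I)$, and the sets which Proposition \ref{prop:symbol} gives for the functions $\zeta$, extended by zero. Put $D(t)=\dist(t,\Theta_p)$, so that $|\zeta^{(j)}|\le C_jD^{-j}$. By the chain rule, any family $E$ bounded in $C^j$ on $I^m$ satisfies
\begin{equation}\label{eq:chain}
|\partial_t^jE(\zeta(t),s')|\le CD(t)^{-j},\qquad s'=(s_2,\dots,s_m).
\end{equation}
In particular there is a constant $T\ge1$, independent of $p$, such that $|\partial_tF(\zeta(t),s')|\le1/2$ whenever $D(t)\ge T$.

\emph{Step 2. Values of the phase far from $\Theta_p$.}
Take $\beta\in C_c^\infty((-2T,2T))$ equal to $1$ on $[-T,T]$. Write $\Theta_p=\{\theta_1<\dots<\theta_L\}$ and put $\eta(t)=\prod_i(1-\beta(t-\theta_i))$. Then
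\[
1=\eta(t)+\sum_{i=1}^L\beta_i(t-\theta_i),\qquad\beta_i(t-\theta_i)=\beta(t-\theta_i)\prod_{j<i}(1-\beta(t-\theta_j)).
\]
The functions $\beta_i$ are supported in $(-2T,2T)$. They and $\eta$ are bounded in $C^\infty$, uniformly in $p$. Insert this partition, evaluated at $t=\varphi$, into \eqref{eq:J}.

The term with $\eta$ vanishes on the set where $\varphi$ takes finitely many values. In each chart of Step 1, with $t=\tau(s_1)$ as a variable, it equals
\[
\iint A(t,s')\,e^{\ii\Psi(t,s')/h}\,\dd t\,\dd s',\qquad\Psi=t-\xi\cdot F(\zeta(t),s').
\]
The amplitude $A$ is supported where $D\ge T$ and contains the factor $\zeta'(t)$. The derivatives of $\eta$ are supported where $D\le2T$. Hence \eqref{eq:chain} gives, on the support of $A$ and for $0\le j\le k$,
\[
|\partial_t^jA|\le CD^{-1-j},\qquad\partial_t\Psi\ge\tfrac12,\qquad|\partial_t^{j+1}\Psi|\le CD^{-j}.
\]
Integrate by parts $k$ times in $t$. There are no boundary terms, since $A$ vanishes near the finite endpoints and decays at the infinite ones. The integral is therefore at most $Ch^k\int_{D\ge T}D^{-1-k}\dd t$. This is $O(h^k)$, because $L$ is bounded.

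\emph{Step 3. Values of the phase near $\Theta_p$.}
Consider the term with $\beta_i$. Put $\Phi=\varphi-\theta_i$ where $|\varphi-\theta_i|<2T$. Elsewhere put $\Phi=0$ and replace $a$ by $0$. Now $(a,\Phi,F,G)$ is a bounded definable family on the original cube, and we apply Theorem \ref{thm:param} to it. Up to the factor $e^{\ii\theta_i/h}$, the term becomes a finite sum of integrals
\begin{equation}\label{eq:near}
\int_{I^m}B_p(s)\,\chi(F_p(s))\,e^{\ii(\Phi_p(s)-\xi\cdot F_p(s))/h}\,\dd s .
\end{equation}
Here $B_p$ is bounded in $C^{r-1}$. The families $\Phi_p$ and $F_p$ are definable, independent of $b$ and $\chi$, and bounded in $C^r$.

For each $q$, all points $(q,h)$ with small $h$ lie in a single piece of the partition of the parameter set, and this piece depends definably on $q$. By the monotonicity theorem, $\Phi_{q,h}$ and $F_{q,h}$ have pointwise limits $\Phi_{q,0}$ and $F_{q,0}$ as $h\to0$, and these form definable families. Since $r\ge3$, all these maps extend to $C^2$ maps on $[0,1]^m$, and the convergence holds in $C^2$ by the Arzel\`a--Ascoli theorem. Put $V_j=s_j(1-s_j)\,\partial/\partial s_j$. Let $\Lambda_q$ be the union, over all the integrals \eqref{eq:near}, of the compact definable sets
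\begin{equation}\label{eq:Lambda}
\big\{(F_{q,0}(s),\xi):s\in[0,1]^m,\ |\xi|\le1,\ V_j(\Phi_{q,0}-\xi\cdot F_{q,0})(s)=0\text{ for all }j\big\}.
\end{equation}

Suppose that $\Supp\chi\times K$ does not meet $\Lambda_q$, and put $\Psi=\Phi_p-\xi\cdot F_p$. By compactness there is $c>0$ such that $\sum_j(V_j\Psi)^2\ge c$ whenever $h$ is small, $F_p(s)\in\Supp\chi$ and $\xi\in K$. The operator
\[
\frac h\ii\,\frac{\sum_j(V_j\Psi)V_j}{\sum_j(V_j\Psi)^2}
\]
fixes $e^{\ii\Psi/h}$. Integrate by parts $k$ times with it. There are no boundary terms, because the $V_j$ are tangent to the faces of the cube. So \eqref{eq:near} is $O(h^k)$.

\emph{Step 4. The sets \eqref{eq:Lambda} are isotropic.}
Let $N$ be a definable $C^1$ submanifold of such a set. Choose definably, for each $z=(x,\xi)\in N$, a point $s(z)$ as in \eqref{eq:Lambda}. On a dense open subset of $N$, the manifold and the map $s$ are $C^2$, and $s$ locally takes its values in one open face of $[0,1]^m$. The fields $V_j$ span the tangent spaces of that face. Hence, on this subset,
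\[
\xi\cdot\dd x=\xi\cdot\dd(F_{q,0}\circ s)=\dd(\Phi_{q,0}\circ s).
\]
Taking exterior derivatives, we see that the symplectic form vanishes on a dense subset of $N$, and so on $N$. By Lemma \ref{lem:iso}(1), $\Lambda_q$ is isotropic.
\end{proof}

\section{Wave front holonomicity of tame distributions}\label{sec:holon}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_\eps$, $k$ and $\delta$ be as in \eqref{eq:tame}. Let $N$ and $m$ bound the corresponding integers of Definition \ref{def:osc} for all the summands of $u_\eps$. Fix $s$ and a positive integer $\nu>s+n/2$.

For $q\ge1$ and $h\in I$ put $\eps=h^e$. In part (1), $e$ is a fixed integer with $e\delta-k\ge\nu$. In part (2) we take $e=q$, which is possible because $h^q$ is definable in $\Rae$. Let $\chi$ be a test function supported in $\{|x|<q\}$. For fixed $q$ and uniformly for $|\xi|\le1$, we have
\[
\widehat{\chi u}\big(\xi/(qh)\big)=\big\la u_\eps,\chi e^{-\ii x\cdot\xi/(qh)}\big\ra+O(h^{e\delta-k}).
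\]
In each summand of $u_\eps$, discard the points where $|F_\eps|>q$, rescale $S_\eps$ into $I^m$, and extend the data by zero. Its contribution is then a factor of size $O(h^{-eN(m+1)})$ times an integral of the form \eqref{eq:J}, with phase $h\varphi_\eps$, map $F_\eps/q$ and cut-off $\chi(q\,\cdot)$.

Apply Theorem \ref{thm:family}, with order $\nu+eN(m+1)$ in part (1) and with all orders in part (2). Take the union of the resulting sets over the summands, and transform it by $(x,\xi)\mapsto(qx,\xi)$. This gives a definable family of compact isotropic sets $\Lambda_q$. In part (2) the family does not depend on $s$.

Suppose that $0<|\xi_0|<1$ and that $(x_0,\xi_0)\notin\Lambda_q$ for some $q>|x_0|$ for which $e\delta-k\ge\nu$. For $\chi$ supported near $x_0$, we get $\widehat{\chi u}(\eta)=O(|\eta|^{-\nu})$ on a conic neighborhood of $\xi_0$. So $(x_0,\xi_0)\notin\WF^s(u)$. It follows that $\WF^s(u)\cap\{|\xi|<1\}$ is contained in
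\[
\Lambda=\text{the closure of }\{z:z\in\Lambda_q\text{ for all sufficiently large }q\}.
\]
The set in braces is definable and is covered by the $\Lambda_q$ with $q$ an integer. By Lemma \ref{lem:iso}, $\Lambda$ is isotropic. In part (2) it is independent of $s$, and being closed it contains $\WF(u)\cap\{|\xi|<1\}$.

Wave front sets are conic. So the wave front set under consideration lies in
\[
\Lambda'=\{(x,\xi):(x,t\xi)\in\Lambda\text{ for all sufficiently small }t>0\}.
\]
This set is definable and conic. It is isotropic, since it is covered by countably many dilates of $\Lambda$. Lemma \ref{lem:iso}(3) finishes the proof, with analytic cells in the case of $\Rae$.
\end{proof}

For a locally tame distribution, the conclusions hold over each relatively compact open subset of its domain.

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
For a large integer $N'$, the function $(1+|x|^2)^{-N'}a$ satisfies the hypothesis of Proposition \ref{prop:examples}, by H\"older's inequality. By Proposition \ref{prop:ops}, $ae^{\ii\varphi}$ and its Fourier transform $u$ are tame. Apply Theorem \ref{thm:main}(1) with $s>k+n/2$, and let $Z$ be the closure of the union of those submanifolds which have dimension less than $n$. Outside $Z$, the distribution $u$ is locally in $H^s$, hence $C^k$. For $\Rae$ use Theorem \ref{thm:main}(2).
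\end{proof}

\subsection{Holonomicity at infinity}
Algebraic holonomicity also constrains a distribution at infinity, in a way that treats $x$ and $\xi$ alike. This has a counterpart for tame distributions. Fix a nonzero test function $g$ and put
\[
Vu(x,\xi)=\la u,\,t\mapsto g(t-x)e^{-\ii\xi\cdot t}\ra .
\]
The Gabor wave front set of $u$ consists of the $z\in\RR^{2n}\smallsetminus\{0\}$ which have no conic neighborhood in $\RR^{2n}$ on which $Vu$ decays rapidly, see \cite{RW}.

\begin{theorem}
The Gabor wave front set of a tame distribution for $\Rae$ is contained in a closed definable isotropic cone of $\RR^{2n}$.
\end{theorem}
\begin{proof}
Put $h=\lambda^{-2}$ and $\eps=h^q$. Apply Theorem \ref{thm:family} as in the proof of Theorem \ref{thm:main}, now with the map $F=F_\eps/\lambda$ restricted to $|F|\le1$. This gives sets $\Lambda_q$. Let $z_0=(x_0,\xi_0)\notin\Lambda_q$ with $0<|z_0|<1$. Choose $\chi$ with small support and equal to $1$ near $x_0$, and a small compact neighborhood $K$ of $\xi_0$. For $z=(x,\xi)$ near $z_0$ and large $\lambda$, Fourier inversion gives
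\[
g(\lambda F-\lambda x)e^{-\ii\lambda^2\xi\cdot F}=(2\pi)^{-n}\int\hat g(\eta)\,e^{-\ii\lambda\eta\cdot x}\,\chi(F)\,e^{-\ii(\xi-\eta/\lambda)\cdot F/h}\,\dd\eta .
\]
For $|\eta|\le c\lambda$ with $c$ small, we have $\xi-\eta/\lambda\in K$, and \eqref{eq:J} applies. The other $\eta$ contribute $O(\lambda^{-\infty})$, since $u_\eps$ has polynomially bounded mass. With \eqref{eq:tame} we obtain $Vu(\lambda z)=O(\lambda^{2k-2q\delta})$ for $z$ near $z_0$.

Let $\Lambda$ be the set of points lying in $\Lambda_q$ for all large $q$, and let $\Lambda'$ be the closure of $\{z:tz\in\Lambda\text{ for all small }t>0\}$. By Lemma \ref{lem:iso}, $\Lambda'$ is a definable isotropic cone. We have shown that, for each $\nu$, each nonzero point outside $\Lambda'$ has a conic neighborhood on which $Vu(z)=O(|z|^{-\nu})$. By compactness, $Vu$ decays rapidly on every closed cone which meets $\Lambda'$ at most in $0$.
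\end{proof}

\subsection{Open questions}
Apart from the analyticity of the submanifolds, the proof of Theorem \ref{thm:main}(2) uses only that $\exp$ is definable and that Proposition \ref{prop:symbol} holds with $r=\infty$. We do not know whether smooth cell decomposition alone implies the conclusion. We also do not know whether Corollary \ref{cor:smooth} holds for $p=1$ in every o-minimal structure. Finally, the smooth factors in Definition \ref{def:osc} allow $\WF(u)$ itself to be non-definable. It is natural to ask whether it is definable for the measures \eqref{eq:basic} in $\Rae$.

\end{document}
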